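\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Equations and Gr\"obner degenerations of matrix orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Berget and Fink that the ideal of a matrix orbit closure is generated by minors built from Gale duals. More precisely, we find the smallest universal Gr\"obner basis of this ideal in every characteristic. It follows that all monomial initial ideals, and hence the finely graded Hilbert series, depend only on the matroid. As an application, we determine all linear relations among the permutations of a decomposable tensor.
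\end{abstract}

\section{Introduction}

Let $\kk$ be an algebraically closed field. Let $v$ be an $r\times n$ matrix over $\kk$ with columns $v_1,\dots,v_n$ and matroid $M$. The group $\mathrm{GL}_r\times(\kk^*)^n$ acts on such matrices by row operations and column scalings. The closure $X_v$ of the orbit of $v$ is a \emph{matrix orbit closure}, and we write $I_v\subset\kk[x_{ij}]$ for its prime ideal. When $v$ has rank $r$, this variety lifts a torus orbit closure from the Grassmannian to the space of matrices.

For $J\subseteq[n]$, let $v_J^\perp$ be a matrix whose rows are a basis of the linear relations among $(v_j)_{j\in J}$. Let $x_J\odot v_J^\perp$ be the matrix with rows $(u_jx_{ij})_{j\in J}$, where $i\in[r]$ and $u$ is a row of $v_J^\perp$. Let $I'_v$ be generated by the $|J|\times|J|$ minors of these matrices, for all nonempty $J$. Berget and Fink proved that $\sqrt{I'_v}=I_v$ and conjectured that $I'_v=I_v$ \cite[\S4]{BF1}. Our main result settles this conjecture in a stronger form.

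\begin{headthm}\label{thmA}
The determinants $f_C$, for $C\subseteq[r]\times[n]$ critical, form a universal Gr\"obner basis of $I_v$. Up to scalars, they belong to every universal Gr\"obner basis of $I_v$. Moreover, $I_v=I'_v$.
\end{headthm}

The notation is as follows. For $C\subseteq[r]\times[n]$, put
$$
C_i=\{j\mid (i,j)\in C\},\qquad J(C)=\bigcup_i C_i,\qquad \nu(C)=\sum_i\big(|C_i|-\rk_M(C_i)\big).
$$
We call $C$ \emph{critical} if it is inclusion-minimal among the nonempty sets with $\nu(C)\ge|J(C)|$. Form the matrix with rows $(u_jx_{ij})_{j\in J(C)}$, where $i\in[r]$ and $u$ runs through a basis of the relations among $(v_j)_{j\in C_i}$. For critical $C$ this matrix is square, and $f_C$ is its determinant.

Several earlier results are close to ours. Conca, De Negri and Gorla \cite{CDG2} gave determinantal generators for the multigraded homogenization of a linear ideal; see also \cite{Li,CT}. Once $I_v$ is recognized as such a homogenization, the equality $I_v=I_v'$ can also be deduced from their generators, although we know of no place where this is done. Aholt, Sturmfels and Thomas \cite{AST} found a universal Gr\"obner basis for the multiview ideal of generic cameras. Matrix orbit closures correspond to highly non-generic cameras.

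Our method is to give each of the $rn$ matrix entries its own projective line, and to show that the closure of $X_v$ in $(\PP^1)^{rn}$ is multiplicity-free. This closure is an instance of the variety that Berget and Fink attach to a pair of linear spaces in \cite{BF3}, with the second space consisting of the matrices that are constant on each column. They use multiplicity-freeness and a Dilworth truncation to describe its degenerations; the same truncation occurs in \cite{Be}. The passage from closures in a product of lines to universal Gr\"obner bases is due to Ardila--Boocher \cite{AB}, Conca--De Negri--Gorla \cite{CDG1} and Huang--Larson \cite{HL}. Our contribution is to place matrix orbit closures in this framework, to give a direct proof in every characteristic, and to draw the consequences below.

Berget and Fink also conjectured that the $\ZZ^r\times\ZZ^n$-graded Hilbert series of $X_v$ is determined by $M$ \cite[Conjecture 5.1]{BF1}. They proved this in characteristic zero by showing that $X_v$ has rational singularities \cite{BF2}. We remove the hypothesis on the characteristic and show that much more is determined by $M$.

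\begin{headthm}\label{thmB}
Fix $r$ and a monomial order $\prec$. Then $\ini_\prec(I_v)$ is square-free and Cohen--Macaulay, and its monomial generators depend only on $M$. In particular, $r\times n$ matrices with the same matroid have orbit closures with the same $\ZZ^r\times\ZZ^n$-graded Hilbert series, even over fields of different characteristics.
\end{headthm}

Our second application concerns the tensors $v_\sigma=v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(n)}$, for $\sigma\in S_n$. Write $e_\sigma$ for the corresponding tensors of standard basis vectors of $\kk^n$. A \emph{circuit vector} is a nonzero relation of minimal support among $v_1,\dots,v_n$. Given $J\subseteq[n]$ of size $m$ and circuit vectors $u^1,\dots,u^m$ supported in $J$, with repetitions allowed, set
$$
\Theta(u^1,\dots,u^m;J)=\sum_{\tau}\sgn(\tau)\,u^1_{\tau(1)}\cdots u^m_{\tau(m)}\;
e_{\tau(1)}\otimes\cdots\otimes e_{\tau(m)}\otimes\bigotimes_{j\notin J}e_j,
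$$
where $\tau$ runs through the bijections $[m]\to J$.

\begin{headthm}\label{thmC}
The kernel of the linear map $e_\sigma\mapsto v_\sigma$ is spanned by the tensors obtained from the $\Theta(u^1,\dots,u^m;J)$ by permuting the $n$ positions. Furthermore, there is a subset $\Sigma\subseteq S_n$, depending only on $M$, such that $(v_\sigma)_{\sigma\in\Sigma}$ is a basis of the image for every realization $v$ of $M$ in every characteristic.
\end{headthm}

\noindent\textbf{Outline.}
Section~\ref{sec2} recalls Brion's theorem and introduces an example. Section~\ref{sec3} determines the circuits of a linear space swept out by a torus. Section~\ref{sec4} turns circuits into Gr\"obner bases. The three main theorems are proved in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\noindent\textbf{Notation.}
Varieties are reduced and irreducible. For a finite set $E$ and $C\subseteq E$, we write $x^C=\prod_{e\in C}x_e$. A polynomial is \emph{multi-affine} if it has degree at most one in each variable.

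Let $X\subseteq\kk^E$ be a variety, and let $X_C$ be the closure of its projection to $\kk^C$. The sets $C$ with $X_C=\kk^C$ are the independent sets of the algebraic matroid of $X$. We refer to its bases and circuits as the \emph{bases} and \emph{circuits of $X$}. If $C$ is a circuit, then $X_C$ is a hypersurface. Its irreducible equation, the \emph{circuit polynomial}, involves every variable indexed by $C$.

\subsection{Multiplicity-free varieties}
Let $S=\kk[x_e,y_e\mid e\in E]$ be the $\ZZ^E$-graded coordinate ring of $(\PP^1)^E$. For a subvariety $Y\subseteq(\PP^1)^E$, let $\mathcal B(Y)$ consist of the sets $B$ of size $\dim Y$ for which $Y\to(\PP^1)^B$ is dominant. The degrees of these projections are the nonzero multidegrees of $Y$. Thus $Y$ is \emph{multiplicity-free} exactly when all of them are birational.

We use the following case of Brion's theorem \cite{Br}. For the formulation with generic initial ideals, valid in every characteristic, see \cite{CCC} and \cite[\S6]{CCMM}.

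\begin{theorem}\label{brion}
Let $Y\subseteq(\PP^1)^E$ be a multiplicity-free variety with prime ideal $\mathfrak P\subset S$. For a monomial order with $x_e>y_e$ for all $e$, the multigraded generic initial ideal of $\mathfrak P$ is
$$
\bigcap_{B\in\mathcal B(Y)}(x_e\mid e\notin B).
$$
In particular, this ideal and $\mathfrak P$ have the same $\ZZ^E$-graded Hilbert function.
\end{theorem}

\subsection{Running example}\label{running}
Let $r=2$, $n=4$ and $v_j=(1,a_j)^{\mathsf T}$, with the $a_j$ distinct. Then $\nu(C)=\sum_i\max(|C_i|-2,0)$, so the only critical set is $C=[2]\times[4]$. The relations among the columns are spanned by $(c_j)$ and $(c_ja_j)$, where $c_j=\prod_{k\ne j}(a_j-a_k)^{-1}$. Up to a scalar,
$$
f_C=\det\begin{pmatrix}
x_{11}&x_{12}&x_{13}&x_{14}\\
a_1x_{11}&a_2x_{12}&a_3x_{13}&a_4x_{14}\\
x_{21}&x_{22}&x_{23}&x_{24}\\
a_1x_{21}&a_2x_{22}&a_3x_{23}&a_4x_{24}
\end{pmatrix}.
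$$
This equation prescribes the cross-ratio of the four columns. Its coefficients vary with the $a_j$, but its six monomials do not.

\section{Circuits of a linear space swept out by a torus}\label{sec3}

We work in a setting more general than that of the introduction.

\begin{setup}\label{setup}
Let $E=E_1\sqcup\cdots\sqcup E_n$, and let $\Lambda\subseteq\kk^E$ be a linear subspace. A vector $\lambda\in\kk^n$ acts on $\kk^E$ by multiplying the coordinates in $E_j$ by $\lambda_j$. Put
$$
X=\overline{(\kk^*)^n\cdot\Lambda}.
$$
For $C\subseteq E$, let $R_C$ be the space of linear forms supported in $C$ that vanish on $\Lambda$. Set
$$
\nu(C)=\dim R_C,\qquad J(C)=\{j\mid C\cap E_j\ne\emptyset\}.
$$
Let $A_C(x)$ be the $\nu(C)\times|J(C)|$ matrix with rows indexed by a basis of $R_C$, whose entry in row $\rho$ and column $j$ is $\sum_{e\in C\cap E_j}\rho_ex_e$.
\end{setup}

The projection $\Lambda_C$ of $\Lambda$ to $\kk^C$ is cut out by $R_C$. Hence, for $x\in\kk^C$ and $\lambda\in\kk^{J(C)}$,
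\begin{equation}\label{kernel}
A_C(x)\lambda=0\quad\Longleftrightarrow\quad\lambda\cdot x\in\Lambda_C.
\end{equation}
We identify the left kernel of $A_C(x)$ with
$$
N_C(x)=\Big\{\rho\in R_C\ \Big|\ \sum_{e\in C\cap E_j}\rho_ex_e=0\text{ for all }j\Big\}.
$$

\begin{lemma}\label{dimension}
For general $z\in\Lambda_C$, the codimension of $X_C$ in $\kk^C$ is $\dim N_C(z)$. In particular, a nonempty set $C$ with $\nu(C)\ge|J(C)|$ is dependent for $X$.
\end{lemma}

\begin{proof}
Put $J=J(C)$ and consider the dominant map
$$
(\kk^*)^J\times\Lambda_C\longrightarrow X_C,\qquad(\lambda,z)\longmapsto\lambda^{-1}\cdot z.
$$
By \eqref{kernel}, its fiber over a point $x=\lambda^{-1}\cdot z$ of the image is a nonempty open subset of $\ker A_C(x)$. The matrices $A_C(x)$ and $A_C(z)$ differ by column scalings. For general $z$ we therefore get
$$
\dim X_C=|J|+|C|-\nu(C)-\big(|J|-\rk A_C(z)\big)=|C|-\dim N_C(z).
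$$
Since $A_C(z)\mathbf 1=0$, we have $\rk A_C(z)\le|J|-1$ when $C\neq\emptyset$. This proves the second statement.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{circuit}
If $C$ is a circuit of $X$, then $\nu(C)=|J(C)|$, and $\det A_C(x)$ is its circuit polynomial.
\end{proposition}

\begin{proof}
Put $J=J(C)$ and let $f$ be the circuit polynomial. The smooth locus of $X_C$ is dense, open and torus-stable, so it meets $\Lambda_C$. Choose a general $z\in\Lambda_C$. Then the gradient $\rho=\nabla f(z)$ is nonzero.

Since $f$ vanishes on $\Lambda_C$ and on the torus orbit of $z$, we have $\rho\in N_C(z)$. By Lemma~\ref{dimension}, this vector spans $N_C(z)$. If $\rho_e=0$ for some $e\in C$, then $\rho\in N_{C\setminus e}(z)$. That space is zero by Lemma~\ref{dimension}, because $C\setminus e$ is independent. Hence $\rho$ has full support.

Let $\lambda\in(\kk^*)^J$ lie in $\ker A_C(z)$. By \eqref{kernel}, the linear space $\lambda^{-1}\cdot\Lambda_C\subseteq X_C$ contains $z$. So $\rho$ vanishes on it, which means that $\lambda^{-1}\cdot\rho\in R_C$. The remaining equations defining $N_C(z)$ are preserved by scaling the blocks. Thus $\lambda^{-1}\cdot\rho\in N_C(z)=\kk\rho$. As $\rho$ has full support, $\lambda$ is a multiple of $\mathbf 1$.

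The kernel of $A_C(z)$ contains $\mathbf 1$, so its vectors with no zero coordinate are dense in it. We conclude that $\ker A_C(z)=\kk\mathbf 1$. The left and right kernels both have dimension one, and therefore $\nu(C)=|J|$.

The adjugate of $A_C(z)$ is a nonzero multiple of the column $\mathbf 1$ times the row of coordinates of $\rho$ in the chosen basis of $R_C$. By Jacobi's formula, the derivative of $\det A_C$ at $z$ in a direction $w$ is a fixed nonzero multiple of $\sum_e\rho_ew_e$. Hence $\det A_C\ne0$.

By \eqref{kernel}, this determinant vanishes on $X_C$, so it is divisible by $f$. It has degree one in each block of variables $C\cap E_j$, for $j\in J$, and $f$ has positive degree in each of these blocks. The quotient is therefore a nonzero constant.
\end{proof}

\begin{definition}
A set $C\subseteq E$ is \emph{critical} if it is inclusion-minimal among the nonempty sets with $\nu(C)\ge|J(C)|$. A subset $T$ of a critical set $C$ is \emph{admissible} if $|T\cap E_j|=1$ for all $j\in J(C)$ and $\nu(C\setminus T)=0$.
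\end{definition}

\begin{corollary}\label{support}
The circuits of $X$ are exactly the critical sets. The monomials of the circuit polynomial $f_C=\det A_C$ are exactly the $x^T$ with $T\subseteq C$ admissible. In particular, $f_C$ is multi-affine.
\end{corollary}

\begin{proof}
Nonempty sets with $\nu(C)\ge|J(C)|$ are dependent by Lemma~\ref{dimension}, and circuits satisfy this inequality by Proposition~\ref{circuit}. This gives the first claim.

Expand $\det A_C$ multilinearly in its columns. The terms are indexed by the sets $T\subseteq C$ having one element in each block that meets $C$. The coefficient of $x^T$ is the determinant of the restriction map $R_C\to\kk^T$. The kernel of this map is $R_{C\setminus T}$, so the coefficient is nonzero exactly when $\nu(C\setminus T)=0$.
\end{proof}

\section{From circuits to Gr\"obner bases}\label{sec4}

The following criterion is in the line of \cite{AB,CDG1,HL}. We include its proof.

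\begin{proposition}\label{criterion}
Let $X\subseteq\kk^E$ be a variety whose circuit polynomials are all multi-affine. Then they form a universal Gr\"obner basis of its ideal $I$, and up to scalars they belong to every universal Gr\"obner basis. Every monomial initial ideal of $I$ is square-free and Cohen--Macaulay.
\end{proposition}

\begin{proof}
Let $B$ be a basis of $X$ and $e\notin B$. The polynomial of the circuit contained in $B\cup\{e\}$ has the form $ax_e+b$, where $a\neq0$ and $b$ involve only variables indexed by $B$. Thus $x_e=-b/a$ on $X$, and $X\to\kk^B$ is birational.

It follows that the closure of $X$ in $(\PP^1)^E$ is multiplicity-free. Let $\mathfrak P\subset S$ be its ideal. By Theorem~\ref{brion}, it has the Hilbert function of
$$
\mathfrak g=\bigcap_{B\text{ basis}}(x_e\mid e\notin B)=(x^C\mid C\text{ a circuit of }X).
$$

Fix a monomial order $\prec$ on $\kk[x]$. Extend it to $S$ by comparing $x$-parts first and then comparing $y$-parts lexicographically. The homogenization $f_C^h\in\mathfrak P$ of a circuit polynomial has degree one in each pair $x_e,y_e$ with $e\in C$. Its initial monomial is therefore $m_C=x^Ty^{C\setminus T}$, where $x^T=\ini_\prec(f_C)$. Put
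$$
\mathfrak b=(m_C\mid C\text{ a circuit of }X)\subseteq\ini_\prec(\mathfrak P).
$$

Let $\alpha$ be the graded automorphism of $S$ that fixes each $x_e$ and sends $y_e$ to $y_e+x_e$. The initial monomial of $\alpha(m_C)$ is $x^C$, so $\mathfrak g\subseteq\ini_\prec(\alpha(\mathfrak b))$. For every $d\in\ZZ^E$ we obtain
$$
\dim\mathfrak g_d\ \le\ \dim\mathfrak b_d\ \le\ \dim\mathfrak P_d\ =\ \dim\mathfrak g_d.
$$
Consequently,
\begin{equation}\label{equalities}
\mathfrak b=\ini_\prec(\mathfrak P)\qquad\text{and}\qquad\mathfrak g=\ini_\prec(\alpha(\mathfrak b)).
\end{equation}
If $0\ne g\in I$, then $g^h\in\mathfrak P$, so $\ini_\prec(g^h)$ is divisible by some $m_C$. Setting $y=\mathbf 1$ shows that $\ini_\prec(f_C)$ divides $\ini_\prec(g)$. The circuit polynomials are thus a Gr\"obner basis, and $\ini_\prec(I)$ is square-free.

The ring $S/\mathfrak g$ is a polynomial extension of the Stanley--Reisner ring of a matroid complex, so it is Cohen--Macaulay \cite[\S III.3]{St}. By \eqref{equalities}, so is $S/\mathfrak b$. Inverting the $y_e$ gives a Laurent polynomial extension of $\kk[x]/\ini_\prec(I)$. Hence the latter ring is Cohen--Macaulay.

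Finally, fix a circuit $C$ and choose an order eliminating the variables outside $C$. Any Gr\"obner basis for this order contains a Gr\"obner basis of $I\cap\kk[x_e\mid e\in C]=(f_C)$. It therefore contains a scalar multiple of $f_C$.
\end{proof}

Combining Corollary~\ref{support} with Proposition~\ref{criterion} gives the general form of our result.

\begin{theorem}\label{general}
Assume Setup~\ref{setup}. The determinants $f_C$, for $C$ critical, form the smallest universal Gr\"obner basis of $I(X)$, up to scalars. For every monomial order,
$$
\ini_\prec(I(X))=\Big(\max{}_\prec\{x^T\mid T\subseteq C\text{ admissible}\}\ \Big|\ C\text{ critical}\Big),
$$
and this ideal is square-free and Cohen--Macaulay.
\end{theorem}

\begin{example}
Let $P_1,\dots,P_n$ be $3\times4$ camera matrices and $\Lambda=\{(P_1q,\dots,P_nq)\mid q\in\kk^4\}$. Then $I(X)$ is their multiview ideal. For generic cameras, $\nu(C)=\max(|C|-4,0)$. The nonzero block sizes of a critical set are then $(3,3)$, $(3,2,2)$ or $(2,2,2,2)$, and we recover the universal Gr\"obner basis of \cite{AST}. Theorem~\ref{general} applies equally to cameras in special position.
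\end{example}

\begin{remark}
The ideal $I(X)$ is the kernel of the map $\kk[x]\to\kk[\Lambda][t_1,\dots,t_n]$ sending $x_e$ to $t_j\,x_e|_\Lambda$ for $e\in E_j$. This kernel commutes with field extension. With it as the definition of $I(X)$, Theorem~\ref{general} holds over an arbitrary field.
\end{remark}

\section{Proofs of main results}\label{sec5}

For $s\ge1$, apply Setup~\ref{setup} with $E=[s]\times[n]$, $E_j=[s]\times\{j\}$ and
$$
\Lambda^{(s)}=\{gv\mid g\in\kk^{s\times r}\}.
$$
Call the resulting variety $X^{(s)}$. The space $R_C$ is the direct sum, over the rows $i$, of the spaces of relations among $(v_j)_{j\in C_i}$. Hence
\begin{equation}\label{nullity}
\nu(C)=\sum_{i=1}^s\big(|C_i|-\rk_M(C_i)\big).
\end{equation}
For a basis adapted to this direct sum, $A_C(x)$ is the matrix described in the introduction. Since $\mathrm{GL}_r$ is dense in $\kk^{r\times r}$, we have $X^{(r)}=X_v$.

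\subsection{Equations of matrix orbit closures}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The assertions about Gr\"obner bases follow from Theorem~\ref{general} with $s=r$.

Suppose that $x_j=t_jgv_j$ for all $j$, with each $t_j\ne0$. Then $(t_j^{-1})_{j\in J}$ lies in the kernel of $x_J\odot v_J^\perp$. Thus $I_v'\subseteq I_v$.

Conversely, let $C$ be critical and put $J=J(C)$. A relation supported in $C_i$ is a linear combination of the rows of $v_J^\perp$. So every row of $A_C(x)$ is a $\kk$-linear combination of the rows of $x_J\odot v_J^\perp$. By the Cauchy--Binet formula, $f_C\in I'_v$. Since the $f_C$ generate $I_v$, we obtain $I_v=I_v'$.
\end{proof}

\subsection{Matroid invariance}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Critical sets and their admissible subsets are defined through $\nu$, which depends only on $M$ by \eqref{nullity}. The statements about $\ini_\prec(I_v)$ now follow from Theorem~\ref{general}. The ideal $I_v$ is $\ZZ^r\times\ZZ^n$-homogeneous, so it has the same Hilbert series in this grading as its initial ideal.
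\end{proof}

\begin{example}
In \S\ref{running}, the initial ideals are the six ideals $(x_{1a}x_{1b}x_{2c}x_{2d})$ with $\{a,b,c,d\}=[4]$. This holds for every cross-ratio and in every characteristic.
\end{example}

\subsection{Permutations of a decomposable tensor}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Take $s=n$. The ideal $I=I(X^{(n)})$ is the kernel of the substitution $x_{ij}\mapsto t_j\varphi_i(v_j)$, where $\varphi_1,\dots,\varphi_n$ are linear forms on $\kk^r$ with indeterminate coefficients.

The monomials of degree one in every row and every column are the $x_\sigma=\prod_ix_{i,\sigma(i)}$. The image of $x_\sigma$ is $t_1\cdots t_n$ times the tensor $v_\sigma$, viewed as a multilinear function of $\varphi_1,\dots,\varphi_n$. Identifying $x_\sigma$ with $e_\sigma$, the kernel in the theorem becomes $I_{(\mathbf 1,\mathbf 1)}$.

Under this identification, a tensor $\Theta(u^1,\dots,u^m;J)$ with permuted positions becomes
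\begin{equation}\label{theta}
\det\big(u^k_jx_{i_k,j}\big)_{k\in[m],\,j\in J}
\end{equation}
times a monomial, where the rows $i_1,\dots,i_m$ are distinct and the monomial matches the remaining rows with the remaining columns. After the substitution, $(t_j^{-1})_{j\in J}$ lies in the kernel of the matrix in \eqref{theta}. So these elements belong to $I_{(\mathbf 1,\mathbf 1)}$.

Conversely, by Theorem~\ref{general}, the space $I_{(\mathbf 1,\mathbf 1)}$ is spanned by monomial multiples of the $f_C$. The degree of $f_C$ in row $i$ is $|C_i|-\rk_M(C_i)$, so only sets $C$ with all these nullities at most one can occur.

No restriction $M|C_i$ has a coloop, since deleting one would preserve $\nu(C)$ and contradict the minimality of $C$. Thus every nonempty $C_i$ is a circuit of $M$. The number of nonempty $C_i$ is $\nu(C)=|J(C)|$, so $f_C$ has the form \eqref{theta}. This proves the first assertion.

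For the second, fix a monomial order and let
$$
\Sigma=\{\sigma\in S_n\mid x_\sigma\notin\ini_\prec(I)\}.
$$
Standard monomials form a basis of $\kk[x]/I$, so $(v_\sigma)_{\sigma\in\Sigma}$ is a basis of the image. By Theorem~\ref{general} and \eqref{nullity}, the set $\Sigma$ depends only on $M$.
\end{proof}

\end{document}
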